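\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dn}{^{\downarrow}}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Intersecting families minimising the number of chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Confirming a conjecture of Kleitman, Samotij showed that, among families of a given number of subsets of an $n$-element set, those packed around the middle level have the fewest chains of each length $k$. We solve the corresponding problem for $t$-intersecting families, for all $k$, all sizes of the family, and all $n$ and $t$ of the same parity, and we find all extremal families whenever the minimum is positive. Earlier work of Milner, of Frankl, and of Li and Wu located the size at which the minimum becomes positive. Our result comes from a theorem that involves no intersection condition: a union of consecutive levels whose midpoint is at most $n/2$ has the fewest chains among all families of the same size whose downward closure is no larger. This theorem contains Samotij's. It also solves the problem for $t$-intersecting families of subspaces, under the same parity condition, and for families without $s$ pairwise disjoint sets when $s$ divides $n+1$.
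\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

By the theorem of Sperner~\cite{Sp28}, no antichain of subsets of $[n] = \{1, \dotsc, n\}$ is larger than a middle level of the boolean lattice. Erd\H{o}s~\cite{Er45} proved that, more generally, a family that outnumbers the $k-1$ middle levels has a \emph{$k$-chain}, that is, $k$ distinct members ordered by inclusion. Kleitman~\cite{Kl68a} found the least number of $2$-chains in a family of any given size. It is attained by filling the levels from the middle outwards, and he conjectured that this remains so for longer chains. After partial results of Das, Gan, and Sudakov~\cite{DaGaSu15}, of Dove, Griggs, Kang, and Sereni~\cite{DoGrKaSe14}, and of Balogh and Wagner~\cite{BaWa18}, the conjecture was proved by Samotij~\cite{Sa19}.

Most of the other classical conditions of extremal set theory prevent a family from filling the middle levels. The best known example is that of \emph{$t$-intersecting} families, in which $|A \cap B| \ge t$ for all members $A$ and $B$. Katona~\cite{Ka64} showed that, for $1 \le t \le n$, no such family is larger than
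\[
  \cK(n,t) =
  \begin{cases}
    \{A \subseteq [n] \colon |A| \ge r\} & \text{if $n+t = 2r$}, \\
    \{A \subseteq [n] \colon |A \setminus \{1\}| \ge r\} & \text{if $n+t = 2r+1$}.
  \end{cases}
\]
The $t$-intersecting analogue of Sperner's theorem was obtained by Milner~\cite{Mi68} in 1968. The analogue of Erd\H{o}s' theorem took much longer. Frankl~\cite{Fr21} conjectured that, when $n+t$ is even, the $k-1$ lowest levels of $\cK(n,t)$ form a largest $t$-intersecting family without a $k$-chain, and he proved this for $t$ close to $n$. Balogh, Linz, and Patk\'os~\cite{BaLiPa23} proved it for fixed $k$ and $t$ and large $n$. Very recently, Li and Wu~\cite{LiWu} proved the conjecture in full by means of compressions, which also gave them a new proof of Samotij's theorem.

This leaves the analogue of Kleitman's problem: how few $k$-chains can a $t$-intersecting family of a given size have? Our first theorem answers this question whenever $n+t$ is even.

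\begin{thm}
  \label{thm:intersecting}
  Suppose that $k \ge 2$, that $1 \le t \le n$, that $n+t$ is even, and that $a \le |\cK(n,t)|$. Among all $t$-intersecting families of $a$ subsets of $[n]$, the number of $k$-chains is minimised by any family consisting of $a$ smallest members of $\cK(n,t)$. If the minimum is positive, then no other family attains it.
\end{thm}

Frankl's conjectured bound, and with it the even case of Milner's, is the statement that this minimum is positive as soon as $a$ exceeds the total size of the $k-1$ lowest levels of $\cK(n,t)$.

The intersection condition enters our proof only through a single number, the size of the upward closure of the family. It is more convenient to pass to complements and to work with the \emph{downward closure} $\cA\dn$, the family of all subsets of members of $\cA$. Given integers $0 \le g < h \le n$, call a family $\cB$ of subsets of $[n]$ a \emph{$(g,h)$-band} if the following hold:
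\begin{enumerate}[label={(\roman*)}]
\item
  $\cB$ contains every set $A$ with $g < |A| < h$ and no set $A$ with $|A| < g$ or $|A| > h$.
\item
  Among the pairs $A \subset B$ with $|A| = g$ and $|B| = h$, either none has both its sets in $\cB$ or none has both its sets outside $\cB$.
\end{enumerate}
Every union of consecutive levels is a band, and it remains one if a part of its lowest or of its highest level is removed. The main result of this paper is that bands are optimal wherever they lie in the lower half of the lattice, once the size of the closure is prescribed.

\begin{thm}
  \label{thm:bands}
  Let $k \ge 2$ and let $\cB$ be a $(g,h)$-band with $g+h \le n$. Every family $\cA$ of subsets of $[n]$ with $|\cA| = |\cB|$ and $|\cA\dn| \le |\cB\dn|$ has at least as many $k$-chains as $\cB$. If the two numbers are equal and positive, then $\cA$ is a $(g,h)$-band. When $g+h = n$, both assertions hold with no assumption on $\cA\dn$.
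\end{thm}

The case $g+h = n$ is the theorem of Samotij, including his description of the extremal families. For antichains, the trade-off with the size of the closure was determined by Engel and Leck~\cite{EnLe99}, see also Duffus, Howard, and Leader~\cite{DuHoLe19}.

Theorem~\ref{thm:bands} can be combined with any extremal theorem about a monotone property whose extremal family is a band. We record three more results of this kind. The first covers a range of sizes in the odd case of Theorem~\ref{thm:intersecting}.

\begin{thm}
  \label{thm:odd}
  Suppose that $k \ge 2$, $t \ge 1$, $n+t = 2r+1$, and $r < j \le n$. Delete from $\cK(n,t)$ all sets with more than $j$ elements and an arbitrary collection of $j$-element sets that do not contain~$1$. The remaining family has the fewest $k$-chains among all $t$-intersecting families of its size.
\end{thm}

\begin{thm}
  \label{thm:matchings}
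  Suppose that $k, s \ge 2$, $n = sr-1$, and $a \le \sum_{j \ge r} \binom{n}{j}$. Among all families of $a$ nonempty subsets of $[n]$ no $s$ of which are pairwise disjoint, the number of $k$-chains is minimised by choosing, from the sets with at least $r$ elements, $a$ sets whose sizes are nearest to $n/2+1/4$.
\end{thm}

\begin{thm}
  \label{thm:vector-spaces}
  Suppose that $k \ge 2$, $1 \le t \le n$, and $n+t = 2r$. Let $\cA$ be a family of subspaces of an $n$-dimensional vector space over a finite field such that $\dim(A \cap B) \ge t$ for all $A, B \in \cA$. Then $\cA$ has at least as many $k$-chains as a family consisting of $|\cA|$ smallest subspaces of dimension at least $r$. If the two numbers are equal and positive, then $\cA$ is itself such a family.
\end{thm}

Our results fall short of a complete answer in two respects. When $n+t$ is odd, we do not determine the minimum for sizes other than those in Theorem~\ref{thm:odd}; the constructions in~\cite{BaLiPa23, YaZh} show that subfamilies of $\cK(n,t)$ are then not always optimal. Moreover, the method does not reach Frankl's conjectures on families of bounded diameter~\cite{Fr17} or bounded VC-dimension~\cite{Fr89}, since these conditions do not pass to the closure.

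Section~\ref{sec:sketch} explains the idea of the proof. We use the random chain argument of Samotij~\cite{Sa19}, which goes back to Noel, Scott, and Sudakov~\cite{NoScSu18} and to Lubell~\cite{Lu66}, together with one reflection inequality from~\cite{Sa19}. The new ingredient is an exact linear inequality between the number of chains, the size of a family, and the size of its closure. In Section~\ref{sec:definitions}, we state it for the class of posets considered in~\cite{Sa19} and deduce Theorems~\ref{thm:intersecting}--\ref{thm:vector-spaces}. Section~\ref{sec:lemmata} reduces it to two lemmas about unions of levels, which are proved in Section~\ref{sec:proofs}.

\section{A sketch of the proof}
\label{sec:sketch}

The simplest instance of our inequality says that, if $1 \le r \le n/2$, then every family $\cA$ of subsets of $[n]$ has at least
\[
  (n-r+1) \left( |\cA| - \binom{n}{r} \right) - (n-2r) \left( |\cA\dn| - \sum_{j \le r} \binom{n}{j} \right)
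\]
comparable pairs. When $n = 2r$, the closure disappears and we recover the first nontrivial range of Kleitman's theorem.

In general, writing $c_k(\cA)$ for the number of $k$-chains in $\cA$, we look for $\lambda, \theta \ge 0$ such that a given band $\cB$ minimises
\[
  c_k(\cA) - \lambda |\cA| + \theta |\cA\dn|
\]
over \emph{all} families $\cA$. Take a uniformly random maximal chain and replace $\cA$ by the union of the levels in which this chain meets $\cA$. On average, this changes neither the size nor the number of $k$-chains, and it does not enlarge the closure. It is therefore enough to consider unions of levels.

When the family is a $(g,h)$-band, only three unions of levels can arise in this way. The requirement that these three have the same value determines $\lambda$ and $\theta$, and $\theta$ is nonnegative exactly when $g+h \le n$. It remains to see that all other unions of levels do worse. A reflection argument shows that the levels of an optimal union are consecutive. We then try to add or remove a level at either end. Each of these four moves compares the number of chains through a single set with $\lambda$ or with $\lambda - \theta$. This number is monotone both in the number of levels and in the position of the set, and so the four comparisons leave only the three desired unions.

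\section{Definitions and the main result}
\label{sec:definitions}

\subsection{Posets}

We follow the terminology of~\cite{Sa19}. A finite poset $P$ is \emph{homogeneous} if its automorphism group is transitive on maximal chains, and \emph{symmetric} if it admits an order-reversing bijection onto itself whose inverse is also order-reversing. Suppose that $P$ has both properties and that its maximal chains have $n+1$ elements. The \emph{rank} of an element is its position, between $0$ and $n$, in any maximal chain that contains it. Reversing the order exchanges ranks $i$ and $n-i$. We write $[i,j]$ for the set of integers between $i$ and $j$, which is empty if $i > j$, and $b_i$ for the number of elements of rank $i$.

For $i < j$, let $u(i,j)$ be the number of elements of rank $j$ above a given element of rank $i$; by homogeneity, the choice of the element does not matter. The poset is \emph{strictly descending} if
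\[
  u(i,j) < u(i-1,j-1) \qquad \text{whenever $0 < i < j \le n$}.
\]
The lattice of subsets of $[n]$ and the lattice of subspaces of $\mathbb{F}_q^n$ have all three properties. Homogeneity is witnessed by permutations and by invertible linear maps, and symmetry by complements and by annihilators. The number $u(i,j)$ is the binomial, respectively Gaussian, coefficient with upper index $n-i$ and lower index $j-i$, and it grows strictly with the upper index.

\emph{From now on, $P$ is a homogeneous, symmetric, and strictly descending poset with ranks $0, \dotsc, n$, and $k \ge 2$ is a fixed integer.} For $A \subseteq P$, we denote by $c_k(A)$ the number of $k$-chains in $A$ and by $A\dn$ the set of all $x \in P$ such that $x \preceq y$ for some $y \in A$.

Given $N \in [0,n]$ and $S = \{s_1 < \dotsb < s_p\} \subseteq [1,N]$, put $s_0 = 0$ and
\[
  e(N,S) = \prod_{i=1}^{p} u(n-N+s_{i-1}, n-N+s_i).
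\]
This is the number of chains with set of ranks $n-N+S$ that lie above a given element of rank $n-N$. By symmetry, it is also the number of chains with set of ranks $N-S$ that lie below a given element of rank $N$. For $0 \le m \le N \le n$, let
\[
  D_m(N) = \sum_{\substack{S \subseteq [1,m] \\ |S| = k-1}} e(N,S).
\]
Thus $D_m(N)$ counts the $k$-chains whose top is a given element of rank $N$ and whose other elements lie in the $m$ levels just below it. It also counts those whose bottom is a given element of rank $n-N$ and whose other elements lie in the $m$ levels just above it.

\begin{fact}
  \label{fact:monotone}
  The following hold.
  \begin{enumerate}[label={\textup{(\alph*)}}]
  \item
    \label{item:levels}
    If $i < j$ and $i+j < n$, then $b_i < b_j$.
  \item
    \label{item:e}
    If $S \neq \emptyset$, then $e(N,S)$ is strictly increasing in $N$.
  \item
    \label{item:D}
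    If $m \le m'$, $N \le N'$, $(m,N) \neq (m',N')$, and $m' \ge k-1$, then $D_m(N) < D_{m'}(N')$.
  \end{enumerate}
\end{fact}
\begin{proof}
  Both $b_i u(i,j)$ and $b_j u(n-j,n-i)$ count the comparable pairs with ranks $i$ and $j$. If $n-j > i$, then $u(n-j,n-i) < u(i,j)$, which gives~\ref{item:levels}. Every factor of $e(N,S)$ increases with $N$, which gives~\ref{item:e}. Finally, $D_m(N) \le D_m(N') \le D_{m'}(N')$. If $m = m'$, then the first inequality is strict by~\ref{item:e}. If $m < m'$, then the second one is strict, as some $(k-1)$-element subset of $[1,m']$ contains $m'$.
\end{proof}

\begin{dfn}
  \label{dfn:band}
  Let $0 \le g < h \le n$ and $m \in \{h-g-1, h-g\}$. A set $B \subseteq P$ is a \emph{$(g,h)$-band of thickness $m$} if it contains all elements with ranks in $[g+1,h-1]$, contains no element with rank outside $[g,h]$, and meets every maximal chain in either $m$ or $m+1$ elements.
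\end{dfn}

The two values of $m$ correspond to the two alternatives in condition~(ii) from the introduction, so the two definitions of a band agree in the boolean lattice.

\subsection{The main result}

\begin{thm}
  \label{thm:main}
  Let $B$ be a $(g,h)$-band of thickness $m$, where $g+h \le n$ and $m \ge k-1$, and put
  \begin{equation}
    \label{eq:multipliers}
    \lambda = D_m(n-g) \qquad \text{and} \qquad \theta = D_m(n-g) - D_m(h).
  \end{equation}
  Then $\theta \ge 0$ and every $A \subseteq P$ satisfies
  \begin{equation}
    \label{eq:main}
    c_k(A) - \lambda |A| + \theta |A\dn| \ge c_k(B) - \lambda |B| + \theta |B\dn|.
  \end{equation}
  Equality holds if and only if $A$ is a $(g,h)$-band of thickness $m$.
\end{thm}

A band of thickness less than $k-1$ has no $k$-chains, and $\theta = 0$ when $g+h = n$. Hence Theorem~\ref{thm:main} implies Theorem~\ref{thm:bands}, and it does so in every poset $P$ of our class. The remaining theorems will mostly be deduced through the following special case.

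\begin{cor}
  \label{cor:capped}
  Let $0 \le R < n$ and suppose that $A \subseteq P$ satisfies $|A\dn| \le b_0 + \dotsb + b_R$. Form $B$ by choosing, from the elements of rank at most $R$, $|A|$ elements whose ranks are nearest to $n/2-1/4$. Then $c_k(A) \ge c_k(B)$. If $R < n/2$ and $c_k(A) = c_k(B) > 0$, then $A$ is one of the possible choices of $B$.
\end{cor}
\begin{proof}
  We may assume that $c_k(B) > 0$, so that at least two ranks occur in $B$. Let $g$ be the smallest of them; then $g < R$. Of two ranks $i < j$, the larger is nearer to $n/2-1/4$ if $i+j < n$, and the smaller is nearer otherwise.

  Suppose first that $g+R < n$, which is always the case if $R < n/2$. Then $B$ contains all elements with ranks in $[g+1,R]$. It is therefore a $(g,R+1)$-band, and $B\dn$ consists of all elements of rank at most $R$. Theorem~\ref{thm:main} gives $c_k(A) \ge c_k(B)$. If equality holds, then $A$ is a $(g,R+1)$-band too. In particular, $A\dn$ contains all elements of rank at most $R$, and so it has no room for an element of rank $R+1$. Thus $A$ has the same form as $B$.

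  Suppose now that $g+R \ge n$. Then every rank above $R$ is farther from $n/2-1/4$ than every rank that occurs in $B$, so the restriction to ranks at most $R$ played no role in the choice of $B$. Let $[g',n-g']$ be the smallest interval of this form that contains all ranks occurring in $B$. The levels strictly between $g'$ and $n-g'$ lie in $B$, and either level $g'$ lies in $B$ or level $n-g'$ is disjoint from it. Hence $B$ is a $(g',n-g')$-band and Theorem~\ref{thm:main} applies with $\theta = 0$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:intersecting}, \ref{thm:matchings}, and~\ref{thm:vector-spaces}]
  In Theorem~\ref{thm:intersecting}, put $r = (n+t)/2$. In each of the three theorems, the condition imposed on the family is inherited by its upward closure. Moreover, a family that satisfies the condition has at most $b_r + \dotsb + b_n$ members. This is the theorem of Katona~\cite{Ka64} for $t$-intersecting families of sets with $n+t = 2r$, the theorem of Kleitman~\cite{Kl68b} for families without $s$ pairwise disjoint sets with $n = sr-1$, and the vector space version of Katona's theorem, see Frankl and Tokushige~\cite{FrTo13}, for $t$-intersecting families of subspaces with $n+t = 2r$. We may therefore reverse the order and apply Corollary~\ref{cor:capped} with $R = n-r$. In Theorems~\ref{thm:intersecting} and~\ref{thm:vector-spaces} we have $R < n/2$, so the corollary also describes the extremal families.
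\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
  Let $\cB$ consist of the complements of the sets that were not deleted, and put $g = n-j$ and $h = n-r$, so that $g < h$ and $g+h \le n-t$. The $g$-element sets missing from $\cB$ all contain $1$, whereas the $h$-element sets missing from $\cB$ are those that do not contain $1$. No set of the first kind lies in a set of the second kind. It follows that $\cB$ is a $(g,h)$-band and that $\cB\dn$ contains all sets with fewer than $h$ elements, whence $|\cB\dn| = |\cK(n,t)|$. If $\cA$ consists of the complements of the members of a $t$-intersecting family, then $|\cA\dn| \le |\cK(n,t)|$ by Katona's theorem. The assertion now follows from Theorem~\ref{thm:bands}.
\end{proof}

\section{Lemmata and the derivation of Theorem~\ref{thm:main}}
\label{sec:lemmata}

\subsection{Key lemmata}

For the rest of the paper, fix $g$, $h$, and $m$ as in Theorem~\ref{thm:main} and define $\lambda$ and $\theta$ by~\eqref{eq:multipliers}. Since $h \le n-g$, Fact~\ref{fact:monotone}\ref{item:D} shows that $\theta \ge 0$. For $I \subseteq [0,n]$, let $P_I$ be the set of all elements with ranks in $I$ and let
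\[
  \Psi(I) = c_k(P_I) - \lambda |P_I| + \theta |P_I\dn|.
\]
Note that $|P_I\dn| = b_0 + \dotsb + b_{\max I}$ when $I$ is nonempty. Call $I$ \emph{optimal} if it minimises $\Psi$ among all subsets of $[0,n]$. Finally, let
\[
  \cI = \big\{ I \colon [g+1,h-1] \subseteq I \subseteq [g,h] \text{ and } |I| \in \{m, m+1\} \big\}.
\]
This family consists of three nonempty intervals: $[g,h-1]$, $[g+1,h]$, and either $[g+1,h-1]$ or $[g,h]$, according to whether $m = h-g-1$ or $m = h-g$.

\begin{lemma}
  \label{lemma:intervals}
  The function $\Psi$ is constant on $\cI$. The empty set is not optimal, and every optimal interval belongs to $\cI$.
\end{lemma}

\begin{lemma}
  \label{lemma:gaps}
  Every optimal set is an interval.
\end{lemma}

Together, the two lemmas say that the optimal sets are exactly the members of $\cI$.

\subsection{Derivation of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
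  Let $A \subseteq P$, let $C$ be a uniformly random maximal chain of $P$, and let $I$ be the set of ranks of the elements of $A \cap C$. For $J \subseteq [0,n]$, let $b_J$ be the number of chains in $P$ whose set of ranks is $J$. By homogeneity, each of them lies in $C$ with probability $1/b_J$. As exactly one of them lies in $C$, the number of those that lie in $A$ equals $b_J \cdot \Pr(J \subseteq I)$. Summing over all $J$ with one element and over all $J$ with $k$ elements, we obtain
  \[
    \Ex\big[|P_I|\big] = |A| \qquad \text{and} \qquad \Ex\big[c_k(P_I)\big] = c_k(A).
  \]
  Let $I'$ be the set of ranks of the elements of $A\dn \cap C$. The first identity, applied to $A\dn$, gives $\Ex\big[|P_{I'}|\big] = |A\dn|$. If $I$ is nonempty, then $[0,\max I] \subseteq I'$, and so $P_I\dn \subseteq P_{I'}$ in every case. Since $\theta \ge 0$,
  \begin{equation}
    \label{eq:averaging}
    c_k(A) - \lambda |A| + \theta |A\dn| \ge \Ex[\Psi(I)] \ge \min \Psi.
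  \end{equation}

  By Lemmas~\ref{lemma:intervals} and~\ref{lemma:gaps}, the second inequality is an equality if and only if $I \in \cI$ for every maximal chain $C$. As every element lies in a maximal chain, this happens if and only if $A$ is a $(g,h)$-band of thickness $m$. For such a set $A$, the first inequality is an equality as well. Indeed, we always have $\max I \ge h-1$, and the elements of $A\dn$ of rank at least $h$ all have rank $h$ and belong to $A$, so that $I' = [0,\max I]$. Thus the left-hand side of~\eqref{eq:averaging} equals $\min \Psi$ for all $(g,h)$-bands of thickness $m$, including $B$, and is larger for every other set.
\end{proof}

\section{The proofs}
\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lemma:intervals}]
  Let $I = [i,j]$ be an interval with $\ell \ge 1$ elements. Adding the level above it creates $b_{j+1} D_\ell(j+1)$ new $k$-chains and enlarges both the set and its closure by $b_{j+1}$. Adding the level below it creates $b_{i-1} D_\ell(n-i+1)$ new $k$-chains, enlarges the set by $b_{i-1}$, and does not affect the closure. By~\eqref{eq:multipliers},
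  \begin{align}
    \label{eq:add-top}
    \Psi([i,j+1]) - \Psi([i,j]) & = b_{j+1} \cdot \big( D_\ell(j+1) - D_m(h) \big) && \text{if $j < n$}, \\
    \label{eq:add-bottom}
    \Psi([i-1,j]) - \Psi([i,j]) & = b_{i-1} \cdot \big( D_\ell(n-i+1) - D_m(n-g) \big) && \text{if $i > 0$}.
  \end{align}
  In particular, $\Psi$ does not change when an interval with $m$ elements is extended by $h$ at the top or by $g$ at the bottom. Such extensions link the three members of $\cI$, so $\Psi$ is constant on $\cI$. The empty set is not optimal, because $\Psi(\{0\}) = -b_0 D_m(h) < 0 = \Psi(\emptyset)$.

  Assume now that $I = [i,j]$ is optimal. We distinguish two cases.

  \medskip
  \noindent
  \textbf{Case 1. $\ell \le m$.} \\
  If $j \le h-1$, then~\eqref{eq:add-top} gives $D_\ell(j+1) \ge D_m(h)$, and Fact~\ref{fact:monotone}\ref{item:D} forces $\ell = m$ and $j = h-1$. If $i \ge g+1$, then~\eqref{eq:add-bottom} gives $D_\ell(n-i+1) \ge D_m(n-g)$, which forces $\ell = m$ and $i = g+1$. At least one of these two situations occurs, as $\ell \le h-g$. Consequently, $\ell = m$, $i \le g+1$, and $j \ge h-1$. Since $m \le h-g$, we also have $i = j-m+1 \ge g$ and $j = i+m-1 \le h$. Hence $I \in \cI$.

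  \medskip
  \noindent
  \textbf{Case 2. $\ell \ge m+1$.} \\
  Here $\ell \ge 2$, so we may apply~\eqref{eq:add-top} to $[i,j-1]$ and~\eqref{eq:add-bottom} to $[i+1,j]$. The optimality of $I$ yields
  \[
    D_{\ell-1}(j) \le D_m(h) \qquad \text{and} \qquad D_{\ell-1}(n-i) \le D_m(n-g).
  \]
  By Fact~\ref{fact:monotone}\ref{item:D}, if $j \ge h$, then $\ell = m+1$ and $j = h$, and if $i \le g$, then $\ell = m+1$ and $i = g$. At least one of these two situations occurs, as $\ell \ge h-g$. Consequently, $\ell = m+1$ and $I \subseteq [g,h]$. A subinterval of $[g,h]$ with at least $h-g$ elements contains $[g+1,h-1]$, and hence $I \in \cI$.
\end{proof}

For $J \subseteq [0,n]$ and $i \in [0,n] \setminus J$, let $d(i,J)$ be the number of $k$-chains that contain a given element of rank $i$ and whose other elements have ranks in $J$. The following inequality and the reflection that proves it are taken from~\cite{Sa19}.

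\begin{fact}
  \label{fact:reflection}
  Suppose that $i < i' \le n-i$ and that $J \subseteq [i+1,n] \setminus \{i'\}$ contains $[i+1,i'-1]$. Then $d(i',J) \le d(i,J)$.
\end{fact}
\begin{proof}
  Consider all pairs $(S,T)$ with $S \subseteq [1,i'-i-1]$, $T \subseteq J \cap [i'+1,n]$, and $|S|+|T| = k-1$. As $(S,T)$ runs over these pairs, each of $(i+S) \cup T$ and $(i'-S) \cup T$ runs once over the $(k-1)$-element subsets of $J$. For $x \le i'$, let $u(x,T)$ be the number of chains with set of ranks $T$ above a given element of rank $x$. With the convention that $\max \emptyset = 0$,
  \[
    d(i,J) = \sum_{(S,T)} e(n-i,S) \cdot u(i+\max S, T) \qquad \text{and} \qquad d(i',J) = \sum_{(S,T)} e(i',S) \cdot u(i',T).
  \]
  We have $e(i',S) \le e(n-i,S)$ by Fact~\ref{fact:monotone}\ref{item:e}. We also have $u(i',T) \le u(i+\max S,T)$, because $i + \max S < i'$ and a chain that lies above an element lies above every smaller element too.
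\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:gaps}]
  Suppose that some optimal set is not an interval and choose such a set $I$ with $\max I - \min I$ as small as possible. Write $i = \min I$ and $j = \max I$. If $i+j > n$, then replacing $I$ by $n-I$ preserves $|P_I|$ and $c_k(P_I)$ and makes the closure smaller, so $n-I$ is optimal as well. We may therefore assume that $i+j \le n$.

  Let $i'$ be the least integer above $i$ that is not in $I$, so that $i < i' < j$, and let
  \[
    J = I \setminus \{i\} \qquad \text{and} \qquad I' = J \cup \{i'\}.
  \]
  The sets $P_I$, $P_J$, and $P_{I'}$ have the same closure, and thus
  \[
    \Psi(I) - \Psi(J) = b_i \cdot \big( d(i,J) - \lambda \big) \qquad \text{and} \qquad \Psi(I') - \Psi(J) = b_{i'} \cdot \big( d(i',J) - \lambda \big).
  \]
  As $I$ is optimal, $d(i,J) \le \lambda$. Since $i+i' < n$, Fact~\ref{fact:reflection} gives $d(i',J) \le d(i,J)$ and Fact~\ref{fact:monotone}\ref{item:levels} gives $b_{i'} > b_i$. It would follow that $\Psi(I') < \Psi(I)$, unless
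  \begin{equation}
    \label{eq:tie}
    d(i',J) = d(i,J) = \lambda.
  \end{equation}
  Therefore~\eqref{eq:tie} holds, and both $J$ and $I'$ are optimal. By the choice of $I$, both are intervals, which means that $i' = i+1$, $J = [i+2,j]$, and $I' = [i+1,j]$. By Lemma~\ref{lemma:intervals}, both belong to $\cI$. Hence $|J| = m \ge k-1$, and $i+1$ is one of $g$ and $h$. Since $i+1 < j \le h$, it is $g$.

  We may now rewrite the first equality in~\eqref{eq:tie} as $d(g,J) = d(g-1,J)$. In the notation of the previous proof, its two sides are the sums of $u(g,T)$ and of $u(g-1,T)$ over all $(k-1)$-element sets $T \subseteq J$, and $u(g,T) \le u(g-1,T)$ for each such $T$. All these inequalities must thus be equalities. Taking a set $T$ that contains $g+1$, we conclude that
  \[
    u(g,g+1) = u(g-1,g+1).
  \]
  Fix elements $x \prec z$ of ranks $g-1$ and $g+1$. If $y \succ x$ has rank $g$, then the elements of rank $g+1$ above $y$ form a subset of those above $x$, and the two sets have the same size. Hence $y \prec z$. There are $u(g-1,g)$ such elements $y$, and there are $u(n-g-1,n-g)$ elements of rank $g$ below $z$, so
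  \[
    u(g-1,g) \le u(n-g-1,n-g).
  \]
  As $n-g \ge h > g$, this is impossible in a strictly descending poset.
\end{proof}

\end{document}
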